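\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,palatino}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\osc}{osc}

\title{Trickle-down Theorems via $L^2$ Oscillations:\\ A Short Proof of the Improved Dobrushin's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a distribution on the configurations of a connected multi-state spin system, and let $\cI$ be its pairwise spectral influence matrix. Leake and Oveis Gharan proved that $\lambda_{\max}(\cI)\le 1-\eps$ implies $\frac{1-\eps}{\eps}$-spectral independence. Their proof uses $\mathcal C$-Lorentzian polynomials. Later proofs bound the spectral gap of the Glauber dynamics by the Bochner method and then transfer that bound to the links.

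We show that the textbook argument for Dobrushin's condition already proves this theorem, once the oscillation of a function at a site is measured in $L^2$. The key estimate is the subtraction formula for the sine. With a different choice of weights, the same argument proves the more general trickle-down theorem of Leake and Oveis Gharan, which is stated in terms of hitting probabilities of an absorbing random walk.
\end{abstract}

\section{Introduction}

Let $V$ be a set of size $d\ge2$ and let $(S_v)_{v\in V}$ be disjoint finite sets. A \textbf{$d$-partite complex} $X$ consists of a nonempty family of \textbf{facets}, each having one element from every $S_v$, together with all their subsets, the \textbf{faces}. For a face $\tau$, let $V(\tau)$ be the set of $v$ such that $\tau$ meets $S_v$, and let $\codim(\tau)=d-|\tau|$. We fix a probability distribution $\mu$ that is positive on every facet. The \textbf{link} $X_\tau$ is the complex whose facets are the sets $\sigma\setminus\tau$ for facets $\sigma\supseteq\tau$. It carries the conditional distribution $\mu_\tau$.

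\paragraph{Multi-state Spin Systems.}
We call the elements of $V$ sites and the elements of $S_v$ spins, so that a facet is a configuration. From now on $\sigma$ is a sample from $\mu$, $\sigma_v$ is its spin at $v$, and $\sigma_U$ is its restriction to $U\subseteq V$.

\subsection{Dobrushin's Condition}

Resampling the spin at $v$ acts on a function $f$ of the configuration by
\[
  E_vf=\E[f\mid\sigma_{V\setminus\{v\}}].
\]
The \textbf{Glauber dynamics} is the Markov chain with transition operator $\frac1d\sum_vE_v$.

\paragraph{Pairwise Influence Matrix.}
Let $I(v,u)$ be the largest total variation distance by which a change of the spin at $u$ can move the law of $\sigma_v$ given all other spins. Dobrushin's condition \cite{Dob70}, in its modern form, asks that $I$ have spectral radius below $1$. Its classical analysis (see \cite{Fol82} and \cite[Chapter V]{Sim93}) tracks the largest change $\osc_u(f)$ in $f$ caused by altering the spin at $u$. When all configurations are allowed, the so-called dusting lemma says that
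\begin{equation}\label{eq:classical}
  \osc_u(E_vf)\le\osc_u(f)+I(v,u)\osc_v(f)\qquad(u\ne v).
\end{equation}
So $E_v$ removes the oscillation at $v$ and spreads a fraction of it over the other sites.

\paragraph{Spectral Independence.}
For spins $s,t$ of distinct sites put $\Psi_\mu(s,t)=\P[t\in\sigma\mid s\in\sigma]-\P[t\in\sigma]$, and put $\Psi_\mu(s,t)=0$ for spins of the same site. Following \cite{ALO20,CGSV21}, call $\mu$ \textbf{$\eta$-spectrally independent} if $\lambda_{\max}(\Psi_{\mu_\tau})\le\eta$ whenever $\codim(\tau)\ge2$. If $I$ has spectral radius at most $1-\eps$, this holds with $\eta=2/\eps$ \cite{BCCPSV22}.

\subsection{Main Results}

Suppose $\codim(\tau)\ge2$. The \textbf{skeleton} $G_\tau$ is the graph formed by the one- and two-element faces of $X_\tau$. Its random walk moves along an edge $\{s,t\}$ with probability
\[
  P_\tau(s,t)=\frac{\P[t\in\sigma\mid\tau\cup\{s\}\subseteq\sigma]}{\codim(\tau)-1}.
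\]
The complex is \textbf{connected} if all these graphs are. The \textbf{pairwise spectral influence} matrix $\cI\in\R^{V\times V}$ has zero diagonal and
\[
  \cI(u,v)=\max\{\lambda_2(P_\tau):V(\tau)=V\setminus\{u,v\}\}\qquad(u\ne v),
\]
where a link with a single facet contributes $0$. It is symmetric with non-negative entries.

We give a new proof of the following theorem of Leake and Oveis Gharan.

\begin{theorem}[Main; \cite{LO25}]\label{thm:main}
Let $(X,\mu)$ be a connected $d$-partite complex with $\lambda_{\max}(\cI)\le1-\eps$ for some $\eps>0$. Then every face $\tau$ with $\codim(\tau)\ge2$ satisfies
\[
  \lambda_2(P_\tau)\le\frac{1-\eps}{(\codim(\tau)-1)\,\eps},
\]
and $\mu$ is $\frac{1-\eps}{\eps}$-spectrally independent.
\end{theorem}

In \cite{LO25} this is deduced from a more general statement, which our argument also covers. Let $B$ be a set of boundary vertices, and let $W$ be the transition matrix of a random walk on $V\cup B$ that can reach $B$ from every site. Write $\W_v[u\to v]$ for the probability that the walk from $u$ visits $v$ before $B$. Let $M_\varnothing\in\R^{V\times V}$ have zero diagonal and
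\[
  M_\varnothing(u,v)=\sqrt{\W_v[u\to v]\,\W_u[v\to u]}\qquad(u\ne v).
\]
Define $M_\tau$ in the same way after moving the sites of $V(\tau)$ into $B$.

\begin{theorem}[Main technical; \cite{LO25}]\label{thm:technical}
Let $(X,\mu)$ be a connected $d$-partite complex with $\cI(u,v)\le\sqrt{W(u,v)W(v,u)}$ for all distinct $u,v\in V$. Then every face $\tau$ with $\codim(\tau)\ge2$ satisfies
\[
  \lambda_2(P_\tau)\le\frac{\lambda_{\max}(M_\tau)}{\codim(\tau)-1}.
\]
\end{theorem}

Our proofs assume only the standard linear algebra listed in Section~\ref{sec:linalg}.

\subsection{Technical Overview}

The proof in \cite{LO25} builds a family of polynomials from the walk $W$, shows that they are Lorentzian on suitable cones, and extracts eigenvalue bounds from their directional derivatives.

The simplest earlier proofs that we know use the Bochner method. They are due to Chen and Liu \cite{CL26} and, independently, Guo and Zhang \cite{GZ26}; see also \cite{BLO26}. With $L_v=\Id-E_v$ and $L=\sum_vL_v$, that route to Theorem~\ref{thm:main} has four stages.
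\begin{enumerate}
\item[(i)] Prove that $\langle L_uf,L_vf\rangle\ge-\cI(u,v)\norm{L_uf}\norm{L_vf}$. Chen and Liu reduce this to additive functions and apply a two-site Bochner inequality. Guo and Zhang, as described in \cite{CL26}, use the Gram matrix of $f,E_uf,E_vf$.
\item[(ii)] Expand the square of $L$ to obtain $L^2\succeq\eps L$.
\item[(iii)] Deduce a Poincar\'e inequality for the Glauber dynamics.
\item[(iv)] Turn it into a bound on $\lambda_2(P_\tau)$ by the universality of spectral independence \cite{AJKPV24}.
\end{enumerate}
Stage (ii) keeps only the number $\lambda_{\max}(\cI)$, so this route does not give Theorem~\ref{thm:technical}. Leake and Li \cite{LL26} obtain sharp bounds that depend on the whole matrix, and that apply to blocks of sites as well, by taking Schur complements of a Bochner operator.

\paragraph{Main contribution.}
We observe that \eqref{eq:classical} remains true with $\cI$ in place of $I$ if $\osc_v(f)$ is replaced by $\norm{f-E_vf}_{L^2(\mu)}$. This is Lemma~\ref{lem:dust}. Unlike the inequality in (i), it says what one resampling step does to the oscillations, so it can be iterated. The proof then goes as follows.
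\begin{enumerate}
\item Resampling any site other than $v$ does not increase a suitably weighted sum of oscillations. Resampling those sites indefinitely turns $f$ into $\E[f\mid\sigma_v]$, so we get a bound on the oscillation of $\E[f\mid\sigma_v]$.
\item The eigenvalue equation for $P_\varnothing$ is an identity for such a conditional expectation. Substituting it into the bound proves the theorem.
\end{enumerate}
The operator $L$, its square, the Poincar\'e inequality and the transfer in (iv) are all absent. Theorems~\ref{thm:main} and~\ref{thm:technical} differ only in the weights. These must be superharmonic away from $v$, which explains why hitting probabilities appear.

\paragraph{Related ideas.}
The iteration is the classical one \cite{Dob70,Fol82,Sim93}, and analogues of \eqref{eq:classical} for gradients are used to prove logarithmic Sobolev inequalities \cite{Zeg92}. Pairwise angles between subspaces give global estimates in Kassabov's work on property (T) \cite{Kas11}. Peyre \cite{Pey10} bounds the gap of the Glauber dynamics by Hilbert space geometry, assuming bounds on pairwise maximal correlations under all pinnings. Lemma~\ref{lem:dust} examines the same three vectors as Guo and Zhang, but draws a different inequality from them. The lift of an eigenvector to an additive function in Section~\ref{sec:SI} is the one used in \cite{AJKPV24,CL26}.

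\section{Preliminaries}

\subsection{Linear Algebra}\label{sec:linalg}

Real functions on the facets form a Euclidean space with $\langle f,g\rangle=\E[fg]$. In this space $E_v$ is the orthogonal projection onto the functions of $\sigma_{V\setminus\{v\}}$. The \textbf{oscillation} of $f$ at $v$ is the distance from $f$ to that subspace,
\[
  \delta_v(f)=\norm{f-E_vf}.
\]
It is a seminorm, and it vanishes exactly on the functions of $\sigma_{V\setminus\{v\}}$. We will use the triangle inequality for angles between nonzero vectors.

Let $A$ be a symmetric matrix with non-negative entries. Then $\lambda_{\max}(A)$ is its spectral radius. Among such matrices, $\lambda_{\max}$ is monotone in the entries and does not increase on passing to a principal submatrix. If $x\ne0$ is a non-negative vector, taking the inner product with $x$ shows that
\begin{equation}\label{eq:test}
  tx\le Ax\ \text{ entrywise}\quad\Longrightarrow\quad t\le\lambda_{\max}(A).
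\end{equation}

\subsection{Spectral Graph Theory}

Two standard facts restate the definitions of $\cI$ and of connectedness in terms of functions. The Bochner proofs need versions of both as well.

\begin{fact}\label{fact:cos}
Let $u\ne v$. Suppose $p=E_up$ and $q=E_vq$ both have conditional mean zero given $\sigma_{V\setminus\{u,v\}}$. Then $\langle p,q\rangle\le\cI(u,v)\norm p\norm q$.
\end{fact}
\begin{proof}
We may assume $\norm p=\norm q=1$. Given $\sigma_{V\setminus\{u,v\}}=\tau$, the function $p$ depends only on $\sigma_v$ and $q$ only on $\sigma_u$. Together they form a function on the vertices of $G_\tau$ with stationary mean zero. For this function, the variational characterization of $\lambda_2$ reads
\[
  \E[pq\mid\tau]\le\lambda_2(P_\tau)\cdot\tfrac12\E[p^2+q^2\mid\tau].
\]
Bound $\lambda_2(P_\tau)$ by $\cI(u,v)$ and average over $\tau$.
\end{proof}

\begin{fact}\label{fact:conn}
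Let $X$ be connected and $\tau\in X$. If $\delta_w(g)=0$ for all $w\notin V(\tau)$, then $g$ is constant on the facets containing $\tau$.
\end{fact}
\begin{proof}
This is clear if $\codim(\tau)\le1$. Otherwise, by induction, for each vertex $s$ of $G_\tau$ the function $g$ takes a single value on the facets containing $\tau\cup\{s\}$. Adjacent vertices share such a facet, so their values agree. Since $G_\tau$ is connected, all the values agree.
\end{proof}

\section{Local to Global Argument via $L^2$ Oscillations}

Call $h:V\to\R_{\ge0}$ \textbf{superharmonic off $v$} if $\sum_u\cI(w,u)h(u)\le h(w)$ for every $w\ne v$. This section proves the following comparison theorem.

\begin{theorem}\label{thm:comparison}
Let $X$ be connected and let $h$ be superharmonic off $v$. Then for every $f$,
\[
  h(v)\,\delta_v\big(\E[f\mid\sigma_v]\big)\le\sum_{u\in V}h(u)\,\delta_u(f).
\]
\end{theorem}

\subsection{Resampling One Site}

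\begin{lemma}[Dusting in $L^2$]\label{lem:dust}
For all $u\ne v$ and all $f$,
\[
  \delta_u(E_vf)\le\delta_u(f)+\cI(u,v)\,\delta_v(f).
\]
\end{lemma}
\begin{proof}
Subtracting $\E[f\mid\sigma_{V\setminus\{u,v\}}]$ from $f$ changes none of the three oscillations, so assume that it is zero. Then Fact~\ref{fact:cos} applies to $p=E_uf$ and $q=E_vf$. If $q=0$ there is nothing to prove, and if $p=0$ then $\delta_u(q)\le\norm q\le\norm f=\delta_u(f)$.

Otherwise scale $f$ to have norm $1$, and let $\alpha=\angle(f,p)$, $\beta=\angle(f,q)$ and $\theta=\angle(p,q)$. As $p$ and $q$ are orthogonal projections of $f$,
\[
  \delta_u(f)=\sin\alpha,\qquad\delta_v(f)=\sin\beta,\qquad\norm q=\cos\beta.
\]
The triangle inequality gives $|\theta-\beta|\le\alpha\le\pi/2$, and Fact~\ref{fact:cos} gives $\cos\theta\le\cI(u,v)$. The line $\R p$ lies in the range of $E_u$, so $\delta_u(q)$ is at most the distance from $q$ to this line. Hence
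\[
  \delta_u(q)\le\cos\beta\sin\theta=\sin(\theta-\beta)+\cos\theta\sin\beta\le\sin\alpha+\cI(u,v)\sin\beta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison}}

Put $N(g)=\sum_uh(u)\delta_u(g)$. For $w\ne v$, Lemma~\ref{lem:dust}, the identity $\delta_w(E_wg)=0$ and superharmonicity give
\[
  N(E_wg)\le\sum_{u\ne w}h(u)\big(\delta_u(g)+\cI(u,w)\delta_w(g)\big)\le N(g).
\]
So every $E_w$ with $w\ne v$ maps the closed set
\[
  \big\{g:\ N(g)\le N(f),\ \ \E[g\mid\sigma_v]=\E[f\mid\sigma_v]\big\}
\]
into itself. The set contains $f$, so it has an element $g$ of least norm. Since $\norm{E_wg}^2=\norm g^2-\delta_w(g)^2$, minimality forces $\delta_w(g)=0$ for all $w\ne v$. By Fact~\ref{fact:conn}, $g$ is a function of $\sigma_v$, and therefore $g=\E[f\mid\sigma_v]$. The theorem is now the inequality $N(g)\le N(f)$.\qed

\section{From Oscillations to Spectral Independence}\label{sec:SI}

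A link of a connected complex is connected, and its spectral influence matrix is entrywise at most the corresponding principal submatrix of $\cI$. So the hypotheses of Theorems~\ref{thm:main} and~\ref{thm:technical} pass to links (in the latter case with $V(\tau)$ moved into $B$), and it suffices to treat $\tau=\varnothing$.

Put $\eta=(d-1)\lambda_2(P_\varnothing)$. The bounds in both theorems are non-negative, so we may assume $\eta>0$. Let $\phi$ be a non-constant eigenvector of $P_\varnothing$ for $\lambda_2(P_\varnothing)$, and let $F=\sum_u\phi(\sigma_u)$. By the definition of $P_\varnothing$,
\begin{equation}\label{eq:eigen}
  \E[F\mid\sigma_v]=\phi(\sigma_v)+(d-1)(P_\varnothing\phi)(\sigma_v)=(1+\eta)\,\phi(\sigma_v).
\end{equation}
Let $x_v=\delta_v(F)$. This equals $\delta_v(\phi(\sigma_v))$, because the other terms of $F$ are functions of $\sigma_{V\setminus\{v\}}$. Also $x\ne0$: otherwise $F$ would be constant by Fact~\ref{fact:conn}, and then so would $\phi$ by \eqref{eq:eigen}. Substituting \eqref{eq:eigen} into Theorem~\ref{thm:comparison} gives
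\begin{equation}\label{eq:key}
  (1+\eta)\,h(v)\,x_v\le\sum_uh(u)\,x_u\qquad\text{whenever $h$ is superharmonic off $v$.}
\end{equation}
It remains to choose $h$.

\subsection{The Improved Dobrushin's Condition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=(\Id-\cI)^{-1}=\sum_{n\ge0}\cI^n$. This matrix is symmetric and entrywise non-negative, with $K(v,v)\ge1$ and $\lambda_{\max}(K)\le1/\eps$. Since $\cI K=K-\Id$, the column $h=K(\cdot,v)$ is superharmonic off $v$. So \eqref{eq:key} gives $(1+\eta)x\le Kx$, and \eqref{eq:test} gives $1+\eta\le1/\eps$. This is the stated bound on $\lambda_2(P_\varnothing)$.

Spectral independence is a restatement of that bound. Indeed, suppose $\Psi_\mu\psi=t\psi$ with $t>0$ and $\psi\ne0$. Each $(\Psi_\mu\psi)(\sigma_v)$ has mean zero, and hence so does each $\psi(\sigma_v)$. Thus $\psi$ has stationary mean zero and $\Psi_\mu\psi=(d-1)P_\varnothing\psi$, which yields $t\le(d-1)\lambda_2(P_\varnothing)\le\frac{1-\eps}{\eps}$.
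\end{proof}

\subsection{Upper Bounds via Hitting Probabilities}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Let $W_V$ be the $V\times V$ block of $W$ and let $\Gamma=\sum_{n\ge0}W_V^n$. The series converges because the walk can reach $B$ from every site. Its entry $\Gamma(u,v)$ is the expected number of visits to $v$ that the walk from $u$ makes before reaching $B$. Splitting at the first visit gives $\Gamma(u,v)=\W_v[u\to v]\,\Gamma(v,v)$ for $u\ne v$.

Fix $v$ and put $h(u)=\sqrt{\Gamma(u,v)\Gamma(v,u)}$. For $w\ne v$, the hypothesis, Cauchy--Schwarz and the identities $W_V\Gamma=\Gamma W_V=\Gamma-\Id$ give
\[
  \sum_{u\in V}\cI(w,u)h(u)\le\sum_{u\in V}\sqrt{W(w,u)\Gamma(u,v)}\sqrt{\Gamma(v,u)W(u,w)}\le\sqrt{\Gamma(w,v)\Gamma(v,w)}=h(w).
\]
So $h$ is superharmonic off $v$. With $\gamma_u=\sqrt{\Gamma(u,u)}\ge1$, we have $h(v)=\gamma_v^2$ and $h(u)=\gamma_u\gamma_vM_\varnothing(u,v)$ for $u\ne v$. In terms of $y_u=\gamma_ux_u$, the inequalities \eqref{eq:key} therefore read $\eta y\le M_\varnothing y$. By \eqref{eq:test}, $\eta\le\lambda_{\max}(M_\varnothing)$.
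\end{proof}

\subsection{The Glauber Dynamics}

The proofs above did not need the spectral gap that the Bochner method supplies. It also follows directly from Lemma~\ref{lem:dust}, in parallel with the classical case \cite{Wu06}.

\begin{corollary}[\cite{CL26,GZ26}]
Under the hypotheses of Theorem~\ref{thm:main}, the Glauber dynamics has spectral gap at least $\eps/d$.
\end{corollary}
\begin{proof}
Suppose $\sum_vE_vf=d\lambda f$ with $f$ non-constant. The vector $z_u=\delta_u(f)$ is nonzero by Fact~\ref{fact:conn}. Applying $\delta_u$ to both sides and using Lemma~\ref{lem:dust} gives $d\lambda z\le(d-1)z+\cI z$. By \eqref{eq:test}, $d\lambda\le d-\eps$.
\end{proof}

Chen and Liu \cite{CL26} also show, by sharpening stage (iv), that this gap improves the denominator in Theorem~\ref{thm:main} to $1+(\codim(\tau)-2)\eps$. We do not reprove that refinement.

\section{Future Directions}

Our argument uses the partite structure to attach one oscillation to each site, and it uses Euclidean geometry to compare these oscillations. We leave open whether Lemma~\ref{lem:dust} has a useful counterpart for non-partite complexes, or for entropy under a suitable two-site hypothesis.

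\end{document}
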